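\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bC}{\mathsf{C}}
\newcommand{\bR}{\mathsf{R}}
\newcommand{\bW}{\mathsf{W}}
\newcommand{\bZ}{\mathsf{Z}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\lang}{\left\langle}
\newcommand{\rang}{\right\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}

\newtheorem{tm}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Virasoro constraints for target curves\\ by a change of variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
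We give a short proof of the Virasoro constraints of Okounkov and
Pandharipande for the relative Gromov-Witten theory of a nonsingular
curve, with all descendents allowed. The even constraints are read off
from one residue equation after a change of variable. The odd classes
are determined by a symplectic rotation in genus 2 and a translation in
genus 1. The Gromov-Witten/Hurwitz correspondence is not assumed and is
obtained along the way.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}

The Gromov-Witten theory of a nonsingular complex projective curve $X$
was solved by Okounkov and Pandharipande in \cite{OP1,OP2,OP3}. The main
theorem of \cite{OP3} is the Virasoro conjecture of \cite{EHX} for $X$,
in a strong form which allows relative conditions and includes
constraints for the odd cohomology. Our purpose is to give a short proof
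of the entire statement.

The argument of \cite{OP3} starts from the GW/Hurwitz correspondence of
\cite{OP1} and the infinite wedge formula for Hodge integrals of
\cite{OP2}. It continues with an induction alternating between two
targets, a cancellation in a sum over trees, a commutator calculus, and
a long elimination for the odd classes. We replace all of these steps by
three observations:
\begin{enumerate}
\item[(i)] The localization vertex of $\proj^1$ satisfies a closed
equation, found by adding one edge and applying a residue formula of
Frobenius.
\item[(ii)] After a change of variable in the residue, the first two
orders of the equation in the equivariant parameter give the even
Virasoro constraints.
\item[(iii)] Once the degeneration formula is diagonalized, the
logarithm of each summand is quadratic in the odd variables.
\end{enumerate}

Apart from standard facts about symmetric functions, mapping class
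groups, and virtual classes, we use three results: the relative
localization formula, the ELSV formula, and the degeneration formula.
They are stated in \eqref{loc}, \eqref{elsv}, and \eqref{deg}. All three
are also inputs to the original proof. No result of \cite{OP1,OP2,OP3}
and no case of the Virasoro conjecture is assumed.

\subsection{The relative theory and its constraints}

\subsubsection{}

Fix $X$ of genus $g$, distinct points $q_1,\dots,q_m\in X$ with
$m\ge 0$, a degree $d\geq 0$, and partitions $\eta^1,\dots,\eta^m$ of
$d$. Put
$$\chi=2-2g-m .$$
Denote the point class by $\omega$, and choose a symplectic basis
$\alpha_i,\beta_i$ of $H^1(X,\com)$, with
$\int_X\alpha_i\cup\beta_j=\delta_{ij}$. The bracket
$$\lang \tau_{k_1}(\gamma_1)\cdots\tau_{k_n}(\gamma_n),
\eta^1,\dots,\eta^m\rang^X_d$$
is the integral of $\prod\psi_i^{k_i}\ev_i^*(\gamma_i)$ against the
virtual class of the space of degree $d$ relative stable maps with
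profile $\eta^j$ over $q_j$. Domains may be disconnected, and their
genus is determined by the dimension constraint. As in \cite{OP3}, set
\begin{gather*}
\xi=\sum_{k\ge0}\Big(t^0_k\tau_k(1)+t^1_k\tau_k(\omega)
+\sum_{i=1}^g\big(s^i_k\tau_k(\alpha_i)+\bar s^i_k\tau_k(\beta_i)\big)\Big),\\
Z_d[\eta^1,\dots,\eta^m]=\sum_{n\ge0}\frac1{n!}
\lang\xi^n,\eta^1,\dots,\eta^m\rang^X_d .
\end{gather*}
The variables $s^i_k,\bar s^i_k$ are odd. They leave the bracket in the
order in which they stand, so the coefficient of $s^i_k\bar s^i_l$ is
the invariant with insertion $\tau_k(\alpha_i)\tau_l(\beta_i)$. Odd
derivatives act from the left.

\subsubsection{}

We abbreviate
$$t_k=t^0_k,\qquad \tilde t_k=t_k-\delta_{k,1},\qquad
\pa_k=\frac{\pa}{\pa t_k},$$
and write $t=(t_0,t_1,\dots)$. Let $(l)_n=l(l+1)\cdots(l+n-1)$ and
$H_n=\sum_{r=1}^n 1/r$. Derivatives with a negative index are zero.
Introduce the commuting operators
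$$\hat P_0=t_0,\qquad \hat P_n=n!\,\frac{\pa}{\pa t^1_{n-1}}\quad(n\ge1).$$
For $k\ge-1$ and any commuting sequence $P=(P_0,P_1,\dots)$, put
\begin{align*}
\ell_k&=\sum_{l\ge1}(l)_{k+1}\,\tilde t_l\,\pa_{k+l},\\
Q_k(P)&=\sum_{l\ge1}\frac{H_{k+l}-H_{l-1}}{(l-1)!}\,\tilde t_l\,P_{k+l}
+\frac12\sum_{i+j=k}P_iP_j .
\end{align*}
In this notation, the operators of \cite{OP3} are
\begin{align*}
L_k={}&\ell_k+\chi\,Q_k(\hat P)
+\sum_{l\ge0}\frac{t^1_l}{l!}\,\hat P_{k+l+1}
+\delta_{k,-1}\sum_i s^i_0\bar s^i_0\\
&+\sum_i\Big(\sum_{l\ge0}(l+1)_{k+1}\,s^i_l\frac{\pa}{\pa s^i_{k+l}}
+\sum_{l\ge1}(l)_{k+1}\,\bar s^i_l\frac{\pa}{\pa\bar s^i_{k+l}}\Big),\\
D^i_k={}&\sum_{l\ge1}(l)_{k+1}\,\tilde t_l\,\frac{\pa}{\pa s^i_{k+l}}
+\sum_{l\ge0}\frac{\bar s^i_l}{l!}\,\hat P_{k+l+1},\\
\bar D^i_k={}&\sum_{l\ge1}(l)_{k+1}\,\tilde t_l\,\frac{\pa}{\pa\bar s^i_{k+l}}
-\sum_{l\ge0}\frac{s^i_l}{l!}\,\hat P_{k+l+1}.
\end{align*}
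The following two statements are Theorems 3 and 4 of \cite{OP3}.

\begin{tm}\label{vir}
Each operator $L_k$, $k\ge-1$, annihilates $Z_d[\eta^1,\dots,\eta^m]$.
\end{tm}

\begin{tm}\label{odd}
Each of the operators $D^i_k$ and $\bar D^i_k$, $k\ge-1$, annihilates
$Z_d[\eta^1,\dots,\eta^m]$.
\end{tm}

The terms $t_0\bar s^i_0$ of $D^i_{-1}$ and $-t_0s^i_0$ of
$\bar D^i_{-1}$ stand where the formulas printed in \cite{OP3} have
derivatives of index $-1$. These terms are forced by the degree 0
invariant $\lang\tau_0(1)\tau_0(\alpha_i)\tau_0(\beta_i)\rang=1$.

\subsubsection{}

Both theorems will be deduced from a formula for $Z_d$. For a partition
$\la$, define $p_k(\la)$ by the Laurent expansion
\begin{equation}\label{pk}
\sum_{i\ge1}e^{(\la_i-i+\frac12)\zeta}
=\frac1\zeta+\sum_{k\ge1}p_k(\la)\frac{\zeta^k}{k!}\, ,
\end{equation}
where the left side is summed for $\operatorname{Re}\zeta>0$. These are
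the completed cycles of \cite{OP1}. They separate partitions, since the
left side determines $\la$. They are also algebraically independent: on
partitions with at most $r$ parts, $p_1,\dots,p_r$ differ by constants
from the power sums of the $r$ numbers $\la_i-i+\frac12$. For
$f\in\Q[p]=\Q[p_1,p_2,\dots]$, we write $f(\la)$ for the value at
$p_k=p_k(\la)$. Put
$$w_\la=\frac{\dim\la}{|\la|!},\qquad
\mathbf f_\eta(\la)=|C_\eta|\,\frac{\chi^\la_\eta}{\dim\la},$$
where $\chi^\la_\eta$ is the irreducible character $\la$ of the
symmetric group evaluated on the conjugacy class $C_\eta$.

Power series in $t$ are always read order by order, and $\Res h\,dx$
denotes the coefficient of $x^{-1}$ in $h$.

\begin{tm}\label{form}
There are universal series $W,F\in\Q[p][[t]]$, with $F|_{t=0}=0$, for
which
\begin{gather}
Z_d[\eta^1,\dots,\eta^m]=\sum_{|\la|=d}w_\la^{2-2g}\,
\prod_{j=1}^m\mathbf f_{\eta^j}(\la)\;e^{\Phi(\la)},\label{Z}\\
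\Phi=\chi F+\sum_k t^1_k\,\pa_kW
+\sum_{i,k,l}s^i_k\bar s^i_l\,\pa_k\pa_lW .\notag
\end{gather}
Let $P_0=t_0$ and $P_n=n!\,\pa_{n-1}W$ for $n\ge1$. Define
$y\in\Q[x][[t]]$ by
\begin{equation}\label{xy}
x=y-\sum_{k\ge0}t_k\frac{y^k}{k!}\,.
\end{equation}
Then, for $n\ge1$ and $k\ge-1$,
\begin{gather}
P_n=\Res\,y^n\Big(\sum_{j\ge1}p_jx^{-j-1}+\log\frac yx\Big)\,dx,\label{Pn}\\
\ell_kP_n+nP_{n+k}=0,\label{eqW}\\
\ell_kF+Q_k(P)=0.\label{eqF}
\end{gather}
\end{tm}

\subsection{Earlier work}

\subsubsection{}

Several ideas below are due to Okounkov and Pandharipande. Passing from
Hurwitz numbers to descendents by interpolation in the degree of an edge
is the method of \cite{OP2}. Our operator $\bA$ is a counterpart of the
operator $\bA(z)$ introduced there, acting on polynomials in the $p_k$
rather than on the infinite wedge. The reduction to $\proj^1$ relative to
one point is taken from \cite{OP3}, as is the use of monodromy and
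elliptic translations for the odd classes.

Lemma \ref{frob} is a variant of a classical calculation of Frobenius,
see \cite[I.7, Examples 6 and 7]{M}. Residue formulas of vertex operator
type for descendents appear in \cite{OOP}. The polynomiality argument in
Proposition \ref{cap} is of a kind familiar in equivariant enumerative
geometry, see \cite{O2}. The diagonalization in Proposition \ref{tqft}
follows the usual pattern of a semisimple topological field theory, as in
\cite{BP}. Lemma \ref{gauss} imitates Maxwell's characterization of the
Gaussian distribution.

Explicit formulas for the partition function were derived \emph{from} the
constraints by Nekrasov \cite{N} and, for elliptic targets, by Buryak
\cite{B}. We therefore claim no novelty for the shape of \eqref{Z} or for
the substitution \eqref{xy}. The contribution here is their direct
derivation by (i)--(iii), which reverses the logic.

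\subsubsection{}

For the absolute theory of $\proj^1$, the constraints also follow from
the semisimple theory of Givental and Teleman \cite{G,T}, which does not
apply in positive genus. Another approach to the operator formalism is
developed in \cite{KW}. The extension to orbifold curves in \cite{HJK}
takes Theorem \ref{vir} as an input, and the treatments of odd classes in
\cite{J,PP} follow the elimination of \cite{OP3}.

Guo, Wu, and You \cite{GWY} prove, in every dimension, that the relative
and absolute constraints are equivalent if the divisor satisfies the
Virasoro conjecture. A proof of the absolute constraints for complete
intersections is announced in \cite{OA}. A proof for all nonsingular
projective varieties, by derived algebraic geometry, is proposed in
\cite{LW}, whose authors state that they have not yet verified it.
Together with \cite{GWY}, it would give Theorem \ref{vir} by much heavier
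means. None of these works is used here.

\subsection{Plan of the paper}

The equation for the vertex is derived in Section \ref{svert}. Its
nonequivariant limit is taken in Section \ref{slim}, where we construct
$W$ and $F$, prove \eqref{Pn}--\eqref{eqF}, and obtain \eqref{Z} for
$\proj^1$ relative to one point. Section \ref{sodd} extends \eqref{Z} to
all targets and all insertions. Theorems \ref{vir} and \ref{odd} are
deduced in Section \ref{sfin}.

\section{The vertex equation}\label{svert}

\subsection{Overview}

Following \cite{OP3}, we call $\proj^1$ relative to $\infty$ the
\emph{cap}. Localization expresses its theory through a series $V$ of
Hodge integrals, the \emph{vertex}. The effect on $V$ of adding an edge
of degree $a$ can be computed either with descendents or with characters.
Both answers are rational in $a$ after normalization, so they can be
compared at $a=0$. In this section only, $g$ is the genus of a domain
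curve.

Let $\Lambda=\bigoplus\Lambda_d$ be the ring of symmetric functions over
$\Q$, with power sums $u_1,u_2,\dots$ and Schur functions $S_\la$. The
$S_\la$ are orthonormal for the pairing
$$(u_\mu,u_\nu)=\delta_{\mu\nu}\,|\Aut\mu|\prod\mu_i,\qquad
u_\mu=\prod u_{\mu_i}.$$
The adjoint of multiplication by $u_a$ is $a\,\pa/\pa u_a$. The
coefficient of $u_\eta$ in $S_\la$ is $w_\la\mathbf f_\eta(\la)$. See
\cite[Chapter I]{M}.

\subsection{Localization}

\subsubsection{}

Let $\ep$ be a variable and $\mathbb E$ the Hodge bundle. Define
\begin{gather*}
\Omega_g=\sum_{j=0}^g(-1)^jc_j(\mathbb E)\,\ep^{g-1-j},\qquad
v(\psi)=\sum_{k\ge0}t_k\psi^k
+\sum_{b\ge1}\frac{(b/\ep)^b}{b!}\,\frac{u_b}{1-b\psi/\ep},\\
V(t)=\exp\sum_{g\ge0,\,n\ge1}\frac1{n!}\int_{\Mb_{g,n}}
\Omega_g\prod_{i=1}^nv(\psi_i).
\end{gather*}
In the unstable cases, integrals of monomials in the $\psi_i$ are zero,
and
\begin{gather*}
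\int_{\Mb_{0,1}}\frac1{1-z\psi_1}=\frac1{z^2},\qquad
\int_{\Mb_{0,2}}\frac{\psi_2^k}{1-z\psi_1}=\frac{(-1)^k}{z^{k+1}},\\
\int_{\Mb_{0,2}}\frac1{(1-z\psi_1)(1-z'\psi_2)}=\frac1{z+z'}\,.
\end{gather*}
For a fixed monomial in $t$ and $u$, a dimension count shows that the
genus $g$ term of $\log V$ is a multiple of $\ep^{c-2g}$, with $c$
independent of $g$. Hence the coefficients of $V$ lie in $\Q((1/\ep))$.
Denote by $V_d$ the component of $V$ in $\Lambda_d$.

\subsubsection{}

Let $\com^*$ act on the cap with tangent weight $\ep$ at $0$, and lift
$\omega$ to the class of the fixed point $0$. The equivariant invariants
form a series
$$\bZ^\ep=\sum_{|\eta|=d}Z^\ep_d[\eta]\,u_\eta\ \in\
\Lambda_d[\ep][[t,t^1]] .$$
Its coefficients are polynomial in $\ep$ because the moduli spaces are
proper, and $\ep=0$ gives the ordinary invariants. The relative virtual
localization formula \cite{GP,GV} states that
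\begin{equation}\label{loc}
\bZ^\ep=\bR\;V_d(t+\ep t^1),
\end{equation}
where
$$\bR=1+\sum_{|\mu|=|\nu|=d}
\lang\mu\,\Big|\,\frac{\exp\sum t_k\tau_k}{-\ep-\Psi}\,\Big|\,\nu\rang^{\sim}
u_\nu\,(u_\mu,\,\cdot\,).$$
The bracket is the integral over disconnected maps of all genera to the
rubber target at $\infty$, and $\Psi$ is the cotangent class of the
target. In $V$, the class $\Omega_g$ comes from a component contracted
to $0$, and the coefficient of $u_b$ in $v$ comes from an edge of degree
$b$ with its node and automorphisms. The shift of $t$ occurs because
$\omega$ restricts to $\ep$ at $0$ and to zero at $\infty$.

We will not evaluate any rubber integral. We need only that $\bR$ is
independent of $t^1$ and that $\bR=1+O(1/\ep)$.

\subsubsection{}

The ELSV formula \cite{ELSV} says that the coefficient of
$\ep^{-r}u_\mu$ in $\log V(0)$ is $1/r!$ times the
automorphism-weighted number of connected covers of $\proj^1$ with
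profile $\mu$ over $\infty$ and $r$ further fixed simple branch points.
The class of transpositions acts in the representation $\la$ by
$p_2(\la)/2$. By the character formula for the number of covers, see
\cite{O1}, the ELSV formula is therefore equivalent to
\begin{equation}\label{elsv}
V(0)=\sum_\la w_\la\,e^{p_2(\la)/2\ep}\,S_\la .
\end{equation}
For $f\in\Q[p,\ep^{\pm1}]$, put
$$|f\rangle=\sum_\la w_\la\,e^{p_2(\la)/2\ep}\,f(\la)\,S_\la .$$
The map $f\mapsto|f\rangle$ is injective, and $V(0)=|1\rangle$.

\subsection{Adding an edge: descendents}

From now on, the variables $a$ and $z$ are related by
$$a=\ep z .$$
Consider the series
$$N=a\,V\sum_{g,n\ge0}\frac1{n!}\int_{\Mb_{g,n+1}}
\frac{\Omega_g}{1-z\psi_{n+1}}\prod_{i=1}^nv(\psi_i).$$
By the same dimension count, the coefficient in $N$ of a monomial in $t$
and $u$ lies in $\Q(a)((1/\ep))$. The poles in $a$ are at nonpositive
integers.

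\begin{lm}\label{edge}
The value of $N$ at a positive integer $a$ is
\begin{equation}\label{Na}
\frac{a!}{z^a}\;a\frac{\pa V}{\pa u_a}\,.
\end{equation}
The Laurent expansion of $N$ at $a=0$ is
\begin{equation}\label{N0}
\Big(\ep\sum_{k\ge0}z^{k+1}\pa_k+\sum_{k\ge0}\tilde t_k(-z)^{-k}\Big)V .
\end{equation}
\end{lm}

\begin{proof}
The first assertion holds since $\pa v/\pa u_a=(z^a/a!)/(1-z\psi)$. For
the second, expand $1/(1-z\psi)=\sum z^k\pa_kv$. The expansion is valid
in the stable integrals. By the conventions above, it is also valid in
the integrals over $\Mb_{0,2}$ which involve a variable $u_b$. These
terms give $a\sum z^k\pa_kV$. The other unstable terms give
$$\frac a\ep\Big(\frac1{z^2}+\sum_{k\geq 0}\frac{(-1)^kt_k}{z^{k+1}}\Big)V
=\sum_{k\geq 0}\tilde t_k(-z)^{-k}\,V ,$$
as required.
\end{proof}

\subsection{Adding an edge: characters}

\subsubsection{}

We will use a formal version of Hankel's contour integral. Define
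\begin{equation}\label{hank}
\oint e^{zx}x^{-a-n-1}\,dx=z^n\,\frac{\Gamma(a+1)}{\Gamma(a+n+1)},
\qquad n\in\Z ,
\end{equation}
and extend term by term to integrands $e^{zx}x^{-a}h$, where $h$ is a
Laurent series in $1/x$. The ratio of Gamma functions is a rational
function of $a$, regular at $0$. If $a$ is a positive integer, then
\begin{equation}\label{hres}
\oint=\frac{a!}{z^a}\,\Res .
\end{equation}
Near $a=0$, we have for $n\ge0$
\begin{equation}\label{hexp}
\begin{aligned}
\oint e^{zx}x^{-a-n-1}\,dx&=\frac{z^n}{n!}\,\big(1-aH_n+O(a^2)\big),\\
\oint e^{zx}x^{-a+n}\,dx&=a\,\frac{(-1)^nn!}{z^{n+1}}\,\big(1-aH_n+O(a^2)\big).
\end{aligned}
\end{equation}
In particular:
\begin{itemize}
\item[($*$)] If $h$ is congruent modulo $a$ to a polynomial in $x$, then
$\oint e^{zx}x^{-a}h\,dx$ is divisible by $a$.
\end{itemize}

\subsubsection{}

For $f\in\Q[p]$, let $f^+$ be the result of the substitution
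$$p_k\mapsto p_k+(x+\tfrac a2)^k-(x-\tfrac a2)^k .$$
Define $K=\exp\sum_{n\ge1}\pi_nx^{-n}/n$, where the polynomials
$\pi_n\in\Q[p,a]$ are given by
\begin{equation}\label{pin}
\sum_{n\ge0}\pi_n\frac{\zeta^n}{n!}=\big(e^{a\zeta/2}-e^{-a\zeta/2}\big)
\Big(\frac1\zeta+\sum_{k\ge1}p_k\frac{\zeta^k}{k!}\Big).
\end{equation}
The right side is odd in $a$, so
\begin{equation}\label{Kexp}
\log K=a\sum_{k\ge1}p_kx^{-k-1}+O(a^3).
\end{equation}
Finally, set
$$\bA f=\frac1a\oint e^{zx}x^{-a}\,K\,f^+\,dx .$$
This is a Laurent series in $z$. Its coefficients are polynomial in $p$,
rational in $a$, and regular at $a=0$ by ($*$). We extend $\bA$ linearly
over $\Q[\ep^{\pm1}]$.

\begin{lm}\label{frob}
If $a$ is a positive integer, then
$$\frac{a!}{z^a}\;a\frac{\pa}{\pa u_a}\,|f\rangle=|\bA f\rangle .$$
\end{lm}

\begin{proof}
The coefficient of $S_\la$ in $a\frac{\pa}{\pa u_a}|f\rangle$ is
$(u_aS_\la,|f\rangle)$. Choose $r$ so that $\la$ has at most $r-a$
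parts. For $1\le i\le r$, put $l_i=\la_i+r-i$ and $x_i=\la_i-i+\frac12$.
The dimension formula is
$$w_\la=\frac{\prod_{i<j}(l_i-l_j)}{\prod_il_i!}\,.$$
By the Murnaghan-Nakayama rule, $u_aS_\la=\sum_i\pm S_{\mu(i)}$. Here
$\mu(i)$ is found by replacing $l_i$ by $l_i+a$ and reordering, the sign
is that of the reordering, and the term is dropped if two entries
coincide. Therefore
$$\pm\frac{w_{\mu(i)}}{w_\la}=\frac{l_i!}{(l_i+a)!}
\prod_{j\ne i}\frac{x_i+a-x_j}{x_i-x_j}\,,$$
and the right side vanishes for the dropped terms. The right side is
$1/a$ times the residue at $x=x_i+\frac a2$ of the rational function
$$Y(x)=\prod_{j=1}^r\frac{x-x_j+\frac a2}{x-x_j-\frac a2}\;
\prod_{j=1}^a\frac1{x-\frac a2+r+j-\frac12}\,.$$
There are no other poles, since the second product cancels the last $a$
numerators of the first. At $x=x_i+\frac a2$, we have
$$f(\mu(i))=f^+(\la),\qquad p_2(\mu(i))=p_2(\la)+2ax .$$
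The residue theorem now gives
$$(u_aS_\la,|f\rangle)=w_\la\,e^{p_2(\la)/2\ep}\;
\frac1a\Res\,e^{zx}\,Y(x)f^+(\la)\,dx ,$$
with $Y$ expanded at infinity.

By \eqref{hres}, it remains to show $Y=x^{-a}K(\la)$. The coefficient of
$x^{-n}/n$ in $\log(x^aY)$ is the sum of the $n$th powers of the poles
minus the sum of the $n$th powers of the zeros. The exponential
generating function of these numbers is
$$\big(e^{a\zeta/2}-e^{-a\zeta/2}\big)\Big(\sum_{j=1}^re^{x_j\zeta}
+\frac{e^{-r\zeta}}{e^{\zeta/2}-e^{-\zeta/2}}\Big),$$
which equals \eqref{pin} by \eqref{pk}.
\end{proof}

\subsection{Interpolation}

For $k\ge0$, let $\bA_kf$ be the coefficient of $z^{k+1}$ in $\bA f$
after the substitution $a=\ep z$. The operator $\bA_k$ preserves
$\Q[p,\ep]$.

\begin{pr}\label{veq}
We have $V=|U\rangle$ for a series $U\in\Q[p,\ep^{\pm1}][[t]]$ with
$U|_{t=0}=1$, and
\begin{equation}\label{main}
\Big(\ep\sum_{k\ge0}z^{k+1}\pa_k+\sum_{k\ge0}\tilde t_k(-z)^{-k}\Big)U=\bA U .
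\end{equation}
In particular, $\ep\,\pa_kU=\bA_kU$.
\end{pr}

\begin{proof}
Let $M$ be a monomial in $t$, and suppose its coefficient in $V$ has the
form $|f\rangle$. This holds for $M=1$ by \eqref{elsv}. The coefficient
of $MS_\la$ in $N$ and the coefficient of $S_\la$ in $|\bA f\rangle$
both lie in $\Q(a)((1/\ep))$. By \eqref{Na} and Lemma \ref{frob}, they
agree at every positive integer $a$. Hence they are equal.

Expanding at $a=0$, we find that the coefficient of $M$ in \eqref{N0} is
$|\bA f\rangle$. So the coefficient of $M$ in $\ep\,\pa_kV$ is
$|\bA_kf\rangle$, and the supposition holds for $t_kM$. By induction it
holds for all $M$, which defines $U$. Equation \eqref{main} follows from
the injectivity of $f\mapsto|f\rangle$.
\end{proof}

\begin{lm}\label{span}
The polynomials $\bA_{k_1}\cdots\bA_{k_n}1$, $n\geq 0$, span
$\Q[p,\ep]$ over $\Q[\ep]$.
\end{lm}

\begin{proof}
Give $p_k$ degree $k$, give $x$ degree 1, and give $a$ and $\ep$ degree
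0. Then $K-1$ has degree at most $-1$, and $f^+-f$ has degree at most
$\deg f-1$. Both are divisible by $a$. Hence
$$Kf^+=f+a\sum_nh_nx^{-n-1},\qquad \deg h_n\le\deg f+n ,$$
and $h_n\equiv p_nf$ modulo $a$ for $n\ge1$ by \eqref{Kexp}. It follows
that
$$\bA f=\frac fz+\sum_nh_n\,z^n\,\frac{\Gamma(a+1)}{\Gamma(a+n+1)}\,.$$
Only the terms with $n\le k+1$ contribute to $\bA_kf$, so
$$\bA_kf=\frac{p_{k+1}}{(k+1)!}\,f
+\big(\text{terms of degree at most }\deg f+k\big).$$
The Lemma follows by induction on the degree.
\end{proof}

\section{The nonequivariant limit}\label{slim}

\subsection{Overview}

Put
$$G=\frac{p_2}{2\ep}+\log U,\qquad\text{so that}\qquad
V=\sum_\la w_\la\,e^{G(\la)}S_\la .$$
Since $p_2^+-p_2=2\ep zx$, division of \eqref{main} by $U$ gives
\begin{equation}\label{logeq}
\ep\sum_{k\ge0}z^{k+1}\pa_kG+\sum_{k\ge0}\tilde t_k(-z)^{-k}
=\frac1a\oint e^{G^+-G}\,x^{-a}K\,dx .
\end{equation}
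We will expand \eqref{logeq} in $\ep$ at fixed $z$ or, equivalently, in
$a$. At each order in $t$ and $a$, the integrands below are finite sums
of terms $z^je^{zx}x^{-a}h$, and $\oint$ is linear over $\Q[z^{\pm1}]$.
Only the first two orders in $a$ are needed.

\subsection{The leading terms}

\begin{lm}\label{lead}
The series $\ep G$ lies in $\Q[p,\ep][[t]]$. Write
$$\ep G=W+\ep F+O(\ep^2)$$
and put
$$y(x)=\sum_{k\ge1}kx^{k-1}\frac{\pa W}{\pa p_k},\qquad
\varphi(x)=\sum_{k\ge1}kx^{k-1}\frac{\pa F}{\pa p_k}\,.$$
Then $W$ is affine linear in $p$, and, modulo $a^2$,
\begin{multline}\label{two}
\sum_{k\ge0}z^{k+1}\pa_kW+a\sum_{k\ge0}z^k\pa_kF
+\sum_{k\ge0}\tilde t_k(-z)^{-k}\\
\equiv\frac1a\oint e^{zy(x)}\,x^{-a}
\exp\Big(a\sum_{k\geq 1}p_kx^{-k-1}+a\varphi(x)\Big)\,dx .
\end{multline}
\end{lm}

\begin{proof}
At $t=0$ we have $\ep G=p_2/2$. Suppose that, through degree $n$ in $t$,
the series $\ep G$ is polynomial in $\ep$ and $W$ is affine linear in
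$p$. We work modulo higher degrees in $t$. Since
$p_k^+-p_k=akx^{k-1}+O(a^3)$, Taylor's formula gives
$$G^+-G=z\,y(x)+a\,\varphi(x)+O(a^2),$$
where all terms are polynomial in $x$, and $y$ is independent of $p$. By
\eqref{Kexp}, the integrands of \eqref{logeq} and \eqref{two} differ by
$a^2e^{zx}x^{-a}h$, with $h$ congruent modulo $a$ to a polynomial in
$x$. By ($*$), the two right sides agree modulo $a^2$.

Again by ($*$), the right side of \eqref{two} is regular at $a=0$, and
$\varphi$ does not contribute to its value there. That value is thus
affine linear in $p$. By \eqref{logeq}, each $\ep\,\pa_kG$ is, through
degree $n$, regular at $\ep=0$ with affine linear value. So the
supposition holds through degree $n+1$. The Lemma follows by induction.
\end{proof}

At $t=0$ we have $F=0$ and $y(x)=x$. We will see in a moment that
$y(x)\in\Q[x][[t]]$ is the series defined by \eqref{xy}.

\subsection{The change of variable}

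\subsubsection{}

The form of \eqref{two} suggests taking $y$ as the variable of
integration. Substitution of $y(x)$ for $x$ is defined by Taylor
expansion in $y(x)-x$.

\begin{lm}\label{chv}
For every integrand $\Theta=e^{zx}x^{-a}h$,
$$\oint\Theta(y(x))\,y'(x)\,dx=\oint\Theta(x)\,dx .$$
The same holds for $\Res$ on Laurent series in $1/x$.
\end{lm}

\begin{proof}
The difference of the integrands is a derivative:
$$\Theta(y(x))\,y'(x)-\Theta(x)
=\frac d{dx}\sum_{n\ge1}\frac{(y(x)-x)^n}{n!}\,\Theta^{(n-1)}(x).$$
Derivatives are annihilated by $\Res$. They are also annihilated by
$\oint$, since \eqref{hank} gives
$z\oint e^{zx}x^{-a-n}dx=(a+n)\oint e^{zx}x^{-a-n-1}dx$.
\end{proof}

\subsubsection{}

\begin{pr}\label{WF}
The series $y$, $W$, and $F$ satisfy \eqref{xy}--\eqref{eqF}.
\end{pr}

\begin{proof}
Let $x(y)\in\Q[y][[t]]$ be the inverse of $y(x)$. Define
\begin{equation}\label{J}
\rho=\frac{dx}{dy},\qquad
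J=\rho\,\Big(\sum_{k\geq 1}p_kx^{-k-1}+\varphi(x)+\log\frac yx\Big),\qquad
I=\frac{J^2}{2\rho}\,.
\end{equation}
At each order in $t$, the series $\rho$ is a polynomial in $y$, while
$J$ and $I$ are Laurent series in $1/y$. Denote their coefficients of
$y^n$ by $\rho_n$, $J_n$, and $I_n$. By Lemma \ref{chv}, the right side
of \eqref{two} is
$$\frac1a\oint e^{zy}y^{-a}\,e^{aJ/\rho}\rho\,dy\ \equiv\
\oint e^{zy}y^{-a}\Big(\frac\rho a+J+aI\Big)\,dy \pmod{a^2}.$$
Evaluate by \eqref{hexp} and compare with the left side of \eqref{two}.
For $n\ge0$, the coefficients of $z^{-n-1}$, $z^n$, $az^{-n-1}$, and
$az^n$ give, in this order,
\begin{equation}\label{four}
\begin{aligned}
\rho_n&=-\tilde t_{n+1}/n!\,,&\qquad J_{-n-1}&=P_n\,,\\
J_n&=H_n\,\rho_n\,,& I_{-n-1}&=n!\,\pa_nF+H_nP_n\,.
\end{aligned}
\end{equation}

For $k\ge-1$, take the coefficient of $y^{-k-2}$ in the identity
$\rho I=\frac12J^2$. By \eqref{four},
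\begin{multline*}
\sum_{l\ge1}\rho_{l-1}\Big((k+l)!\,\pa_{k+l}F+H_{k+l}P_{k+l}\Big)\\
=\sum_{l\ge1}H_{l-1}\,\rho_{l-1}P_{k+l}+\frac12\sum_{i+j=k}P_iP_j .
\end{multline*}
Since $\rho_{l-1}=-\tilde t_l/(l-1)!$, this is equation \eqref{eqF}.

Next, $P_n=\Res y^nJ\,dy$ for all $n\ge0$. Return to the variable $x$ in
this residue. The polynomial $y^n\varphi$ does not contribute, and we
obtain \eqref{Pn}, including the case $n=0$. In that case, integration
by parts gives
$$t_0=\Res\,\log\frac yx\;dx=-\Res\,x(y)\,\frac{dy}y=-x(0).$$
Together with the formula for $\rho_n$, we find
$x(y)=-\sum_k\tilde t_k\,y^k/k!$, which is \eqref{xy}.

At fixed $y$, the last formula gives $\ell_kx=y^{k+1}\,dx/dy$. Hence, at
fixed $x$,
$$\ell_k\,y=-y^{k+1}.$$
Applying $\ell_k$ to \eqref{Pn}, we obtain
$\ell_kP_n=-nP_{n+k}-\Res y^{n+k}dx$. For $n\ge1$ the power $y^{n+k}$ is
a polynomial in $x$ at each order in $t$, so the residue vanishes. This
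proves \eqref{eqW}.
\end{proof}

\subsection{The cap}

Introduce the invertible series
$$\theta_\la=w_\la\,e^{F(\la)},\qquad
e_\la(t^1)=\exp\sum_{k\geq 0}t^1_k\,\pa_kW(\la).$$

\begin{pr}\label{cap}
The nonequivariant theory of the cap is given by
$$\sum_{|\eta|=d}Z_d[\eta]\,u_\eta
=\sum_{|\la|=d}\theta_\la\,e_\la(t^1)\,S_\la .$$
\end{pr}

\begin{proof}
Let $\bW$ be the operator on $\Lambda_d$ which multiplies $S_\la$ by
$W(\la)$. Formula \eqref{loc} reads
$$\bZ^\ep=\bR\,e^{\bW/\ep}\,\bC,\qquad
\bC=\sum_{|\la|=d}w_\la
\exp\Big(G(t+\ep t^1)-\frac{W(t)}\ep\Big)(\la)\;S_\la .$$
By Lemma \ref{lead}, $\bC$ lies in $\Lambda_d[\ep][[t,t^1]]$ and equals
$\sum\theta_\la e_\la S_\la$ at $\ep=0$. It suffices to prove
$\bR\,e^{\bW/\ep}=1$.

Consider the Taylor coefficients of $\bC$ in $t^1$. By Proposition
\ref{veq}, their values at $t=0$ are nonzero multiples of the vectors
$$\sum_{|\la|=d}w_\la\,(\bA_{k_1}\cdots\bA_{k_n}1)(\la)\,S_\la .$$
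These span $\Lambda_d[\ep]$ over $\Q[\ep]$, by Lemma \ref{span} and
because the $p_k$ separate partitions. So there are $\Q[\ep]$-linear
combinations of the Taylor coefficients which are congruent to the
$S_\la$ modulo $t$. They form a basis of $\Lambda_d[\ep][[t]]$ over
$\Q[\ep][[t]]$.

The operator $\bR\,e^{\bW/\ep}$ is independent of $t^1$. It takes the
Taylor coefficients of $\bC$ to those of $\bZ^\ep$, which are polynomial
in $\ep$. Its matrix entries therefore lie in $\Q[\ep][[t]]$. Since
$\bR\,e^{\bW/\ep}=1+O(1/\ep)$, it is the identity.
\end{proof}

\section{Degeneration and odd classes}\label{sodd}

\subsection{Overview}

We return to a target $X$ of genus $g$ with $m$ relative points. The
degree $d$ is fixed, and $\la$ runs over the partitions of $d$. Put
$$\bZ(X,m)=\sum_{\eta^1,\dots,\eta^m}Z_d[\eta^1,\dots,\eta^m]\;
u_{\eta^1}\otimes\dots\otimes u_{\eta^m}.$$
Degeneration reduces $\bZ(X,m)$ to one unknown series $b_\la$ for each
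$\la$. Monodromy shows that $b_\la$ is quadratic in the odd variables,
and translations determine its coefficients.

The mapping class group of $(X,q_1,\dots,q_m)$ surjects onto
$Sp_{2g}(\Z)$, which is Zariski dense in $Sp_{2g}(\com)$. By deformation
invariance, $\bZ(X,m)$ is therefore invariant under the action of
$Sp_{2g}(\com)$ on the odd variables. In particular, it does not depend
on the symplectic basis. We may use a basis adapted to a degeneration in
place of the Hodge basis of \cite{OP3}.

\subsection{Degeneration}

\subsubsection{}

Suppose $X$ degenerates to a nodal union of nonsingular curves $X'$ and
$X''$. Let $\bZ'$ and $\bZ''$ be the series of $X'$ and $X''$, relative
to the nodes and to the points $q_j$ which they carry. The degeneration
formula \cite{IP,LR,L} states that
\begin{equation}\label{deg}
\bZ(X,m)\big|_{t^1=t'+t''}
=\Big(\bZ'\big|_{t^1=t'}\,,\ \bZ''\big|_{t^1=t''}\Big),
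\end{equation}
where the pairing of $\Lambda_d$ is applied at each node. The variables
$t$ are the same in all three series. If there is one node, then
$H^1(X)=H^1(X')\oplus H^1(X'')$, and the odd variables are divided
accordingly. If there are several nodes, we use \eqref{deg} only with
the odd variables set to zero.

\begin{lm}\label{ind}
Suppose $\sum_\la c_\la\,e_\la(t^1)=0$, where the $c_\la$ are power
series of degree at most 1 in $t^1$. Then every $c_\la$ vanishes.
\end{lm}

\begin{proof}
Fix $\la$. For each $\mu\ne\la$, choose $k$ with
$p_{k+1}(\mu)\ne p_{k+1}(\la)$. By \eqref{Pn}, $\pa_kW=p_{k+1}/(k+1)!$
at $t=0$, so $\gamma=\pa_kW(\la)-\pa_kW(\mu)$ is a unit. The operator
$$\Big(\frac{\pa}{\pa t^1_k}-\pa_kW(\mu)\Big)^2$$
annihilates $c_\mu e_\mu$. It acts on the coefficient of $e_\la$ by
$(\gamma+\pa/\pa t^1_k)^2$, which is invertible on series of degree at
most 1. Apply the product of these commuting operators over all
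$\mu\ne\la$.
\end{proof}

\subsubsection{}

\begin{pr}\label{tqft}
There are even power series $b_\la(s,\bar s)$ in odd variables
$s_k,\bar s_k$, with coefficients in $\com[[t]]$ and $b_\la(0,0)=0$,
such that for all $X$ and $m$
$$\bZ(X,m)=\sum_\la\theta_\la^{\,\chi}\;e_\la(t^1)\,
\exp\Big(\sum_{i=1}^gb_\la(s^i,\bar s^i)\Big)\,S_\la^{\otimes m}.$$
\end{pr}

\begin{proof}
Degenerate $X$ to the union of $X$ and a cap, and place all of $t^1$ on
the cap. By Proposition \ref{cap},
$$\bZ(X,0)=\sum_\la c_\la(X)\,e_\la(t^1),$$
with $c_\la(X)$ independent of $t^1$. Next, attach $m$ caps to $X$ and
give them independent sets of variables $t^{(1)},\dots,t^{(m)}$ for the
descendents of $\omega$. If $Z_{\la^1\dots\la^m}$ are the components of
$\bZ(X,m)$ in the Schur basis, then \eqref{deg} gives
$$\sum_\la c_\la(X)\,e_\la(t^1)\prod_{j=1}^m e_\la(t^{(j)})
=\sum_{\la^1,\dots,\la^m}Z_{\la^1\dots\la^m}
\prod_{j=1}^m\theta_{\la^j}\,e_{\la^j}(t^{(j)}).$$
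Applying Lemma \ref{ind} to each set $t^{(j)}$, we find
\begin{equation}\label{diag}
\bZ(X,m)=\sum_\la c_\la(X)\,\theta_\la^{-m}\,e_\la(t^1)\,S_\la^{\otimes m}.
\end{equation}

Comparison with Proposition \ref{cap} shows
$c_\la(\proj^1)=\theta_\la^2$. Degenerate an elliptic curve $E$ to two
lines meeting twice. By \eqref{deg}, \eqref{diag}, and Lemma \ref{ind},
$c_\la(E)=1$ when the odd variables vanish. We can therefore define
$b_\la=\log c_\la(E)$. Similarly, a degeneration with one node gives
$$c_\la(X)=c_\la(X')\,c_\la(X'')\,\theta_\la^{-2}.$$
Taking $X''=E$, we obtain
$c_\la(X)=\theta_\la^{2-2g}\exp\sum_ib_\la(s^i,\bar s^i)$ by induction
on $g$.
\end{proof}

\subsection{Monodromy}

\begin{lm}\label{gauss}
We have $b_\la=\sum_{k,l}B_{kl}(\la)\,s_k\bar s_l$ with
$B_{kl}(\la)\in\com[[t]]$.
\end{lm}

\begin{proof}
By Lemma \ref{ind}, each $c_\la(X)$ is invariant under $Sp_{2g}(\com)$.
Take $g=2$ and write $\sigma^i=(s^i,\bar s^i)$. Then
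$b_\la(\sigma^1)+b_\la(\sigma^2)$ is invariant under the symplectic
transformation
$$(\sigma^1,\sigma^2)\mapsto
\Big(\frac{\sigma^1-\sigma^2}{\sqrt2},\ \frac{\sigma^1+\sigma^2}{\sqrt2}\Big).$$
Setting $\sigma^2=0$ gives $b_\la(\sigma)=2\,b_\la(\sigma/\sqrt2)$. So
$b_\la$ is homogeneous of degree 2. Invariance under
$(s,\bar s)\mapsto(2s,\bar s/2)$ excludes the monomials $s_ks_l$ and
$\bar s_k\bar s_l$.
\end{proof}

\subsection{Translations}

\begin{lm}\label{transl}
We have $B_{kl}(\la)=\pa_k\pa_lW(\la)$.
\end{lm}

\begin{proof}
Let $M$ be a space of stable maps to $E$ with $n\ge1$ markings.
Translation identifies $M$ with $E\times\ev_1^{-1}(0)$. The obstruction
theory and the cotangent lines are translation equivariant, so the
virtual class and the $\psi_i$ are pulled back from the second factor.
Hence, in the coordinates $(x_1,x_2-x_1,\dots,x_n-x_1)$ on $E^n$,
\begin{equation}\label{prod}
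\ev_*\Big(\prod\psi_i^{k_i}\cap[M]^{vir}\Big)\ \in\
[E]\times H_*(E^{n-1}).
\end{equation}

Represent cohomology classes by translation invariant forms. Let $\iota$
be contraction with the invariant complex vector field on $E$ for which
$$\iota\alpha=1,\qquad\iota\beta=0,\qquad
\iota\omega=\iota(\alpha\wedge\beta)=\beta .$$
Contraction with the diagonal vector field extends $\iota$ to an odd
derivation of $H^*(E^n,\com)$. In the coordinates above, the diagonal
field points along the first factor. A class in the image of $\iota$ has
no component of degree 2 along that factor, and so pairs to zero with
\eqref{prod}.

Apply this to $\iota(\alpha\otimes\gamma_2\otimes\dots\otimes\gamma_n)$
with $\gamma_j\in\{1,\omega\}$. In terms of generating series with
$s=\bar s=0$, the result is
$$\lang\tau_k(1)\,e^\xi\rang^E_d
=\sum_lt^1_l\lang\tau_k(\alpha)\,\tau_l(\beta)\,e^\xi\rang^E_d .$$
By Proposition \ref{tqft} and Lemma \ref{gauss}, the equation reads
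$$\sum_\la e_\la(t^1)\sum_lt^1_l\,\pa_k\pa_lW(\la)
=\sum_\la e_\la(t^1)\sum_lt^1_l\,B_{kl}(\la).$$
Lemma \ref{ind} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{form}}

Proposition \ref{tqft} and Lemmas \ref{gauss} and \ref{transl} give
$$\bZ(X,m)=\sum_\la w_\la^{\,\chi}\,e^{\Phi(\la)}\,S_\la^{\otimes m}.$$
The coefficient of $u_\eta$ in $S_\la$ is $w_\la\mathbf f_\eta(\la)$, so
we obtain \eqref{Z}. The other assertions were proven in Section
\ref{slim}. \qed

\section{The constraints}\label{sfin}

\subsection{Proof of Theorems \ref{vir} and \ref{odd}}

By \eqref{Z}, it is enough to show that the operators annihilate
$e^\Phi$. For $k\ge-1$ and $j\ge0$, equation \eqref{eqW} with $n=j+1$
says that
$$\Xi_{k,j}=\ell_k\,\pa_jW+\frac{P_{j+k+1}}{j!}$$
vanishes. The series $\Phi$ is affine linear in $t^1$, and
$\hat P_ne^\Phi=P_ne^\Phi$ with $P_n$ independent of $t^1$. Therefore
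\begin{align*}
e^{-\Phi}L_k\,e^\Phi&=\chi\,\big(\ell_kF+Q_k(P)\big)
+\sum_jt^1_j\,\Xi_{k,j}
+\sum_{i,j,l}s^i_j\bar s^i_l\;\pa_l\,\Xi_{k,j}\,,\\
e^{-\Phi}D^i_k\,e^\Phi&=\sum_j\bar s^i_j\,\Xi_{k,j}\,,\\
e^{-\Phi}\bar D^i_k\,e^\Phi&=-\sum_js^i_j\,\Xi_{k,j}\,.
\end{align*}
In the first line, we have used $[\pa_0,\ell_k]=0$ and
$[\pa_l,\ell_k]=(l)_{k+1}\pa_{k+l}$ for $l\ge1$. The term
$s^i_0\bar s^i_0$ of $L_{-1}$ corresponds to $\pa_0P_0=1$. All three
right sides vanish by \eqref{eqW} and \eqref{eqF}. \qed

\subsection{The theory without descendents of the identity}

The two remaining theorems stated in \cite{OP3} are the case $t=0$ of
\eqref{Z}. At $t=0$ we have $F=0$, $y=x$, and $\pa_ky=x^k/k!$. By
\eqref{Pn},
$$\pa_kW=\frac{p_{k+1}}{(k+1)!},\qquad
\pa_k\pa_lW=\binom{k+l}{k}\frac{p_{k+l}}{(k+l)!}\,,$$
where $p_0=0$. With the first formula, \eqref{Z} becomes the GW/Hurwitz
correspondence \cite[Theorem 1]{OP3}. By the second, the odd insertions
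are to be paired in all possible ways, with signs, and each pair
$\tau_k(\alpha_i)\tau_l(\beta_i)$ is replaced by
$\binom{k+l}k\tau_{k+l-1}(\omega)$. This is \cite[Theorem 2]{OP3}.

\end{document}
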